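\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{remark}[Thm]{Remark}
\newtheorem*{org}{Organization}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[A short proof of linear bounds for geodesics]{A short proof of linear bounds for the lengths of geodesics on manifolds with curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed Riemannian $n$-manifold of volume at least $v$ and diameter $d\leq D$, on which closed curves of length at most $2d$ can be contracted through closed curves of length at most $cd$. For analytic metrics with sectional curvature at least $-1$, Beach, Contreras Peruyero, Rotman and Searle showed that an $l$-sphere in the space of paths between two points can be deformed into paths whose length is bounded linearly in $l$, with a doubly exponential constant. We give a short proof of their theorem, based on Bishop's inequality and a partition of unity. It applies to smooth metrics with $\Ric\geq-(n-1)$, and for $l\geq 1$ it gives the bound $l\exp(3cD(n+1+8/v))$.
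\end{abstract}

\maketitle

\section{Introduction}

Let $p$ and $q$ be points of a closed Riemannian manifold $M$ of dimension $n\geq 2$ and diameter $d$. J.-P. Serre \cite{serre} proved that infinitely many geodesics run from $p$ to $q$, and A. Schwarz \cite{schwarz} proved that the length of the $m$th one grows at most linearly in $m$. His constant depends on $M$ in an unspecified way. A. Nabutovsky and R. Rotman \cite{NR} obtained the bound $4nm^2d$, which involves only the dimension and the diameter but is not linear. Explicit linear bounds are known under further assumptions, such as positive Ricci curvature; see H.-B. Rademacher \cite{Rad}.

I. Beach, H. Contreras Peruyero, R. Rotman and C. Searle \cite{BCRS} found a linear bound in terms of lower bounds on sectional curvature and volume, an upper bound on diameter, and the cost of contracting short closed curves. The purpose of this paper is to give a simpler proof of their main theorem. The proof also needs fewer hypotheses and gives a better constant.

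We use the notation of \cite{BCRS}. Thus $\Omega_{p,q}M$ is the space of piecewise differentiable paths $[0,1]\to M$ from $p$ to $q$, with the uniform metric, and $\Omega^L_{p,q}M$ consists of those of length at most $L$. We write $V(r)$ for the volume of a ball of radius $r$ in hyperbolic $n$-space.

\begin{Thm}\label{main}
Let $M$ be a closed connected Riemannian manifold of dimension $n\geq2$ with $\Ric\geq-(n-1)$, $\vol(M)\geq v>0$ and $\diam(M)=d\leq D$. Suppose that every closed curve of length at most $2d$ is freely homotopic to a point through closed curves of length at most $cd$. Put
$$N=\frac{V((c+3)D)}{v},\qquad G(n,v,D)=3D\Big(n+1+\frac 8v\Big).$$
Let $X$ be the sphere $S^l$, or any finite simplicial complex of dimension $l$. Then for all $p,q\in M$, every continuous map $f:X\to\Omega_{p,q}M$ is homotopic to a map $g:X\to\Omega^L_{p,q}M$, where
$$L=2l(c+6N)d+\dist(p,q)\leq\max\{l,1\}\,e^{cG(n,v,D)}.$$
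\end{Thm}

Theorem 1.1 of \cite{BCRS} assumes that $M$ is analytic with $\sec\geq-1$. It provides, for a given $f:S^l\to\Omega_{p,q}M$ and $\delta>0$, a rational function $G'$ with $L\leq\exp(ce^{G'})+\delta$. Its precise form, \cite[Theorem 6.1]{BCRS}, is $L\leq 2l(5W+3D)+D+\delta$ for a function $W(c,n,v,D)$ with a doubly exponential upper bound. In Theorem \ref{main} the singly exponential quantity $(c+6N)d$ takes the place of $5W+3D$. Since $c\geq2$, we also have $\max\{l,1\}e^{cG}\leq\exp(ce^{G+l})$, so one may take $G'=G+l$. Some dependence on $l$ is unavoidable; see Remark \ref{rem:l}.

Now suppose instead that $\Ric\geq(n-1)k$ with $k<0$. Multiplying all distances by $\kappa=1-k>1$ restores the bound $\Ric\geq-(n-1)$ and does not change $c$. Setting $\tilde G=G(n,\kappa^nv,\kappa D)$, we obtain the following.

\begin{Cor}\label{cor:k}
If the curvature hypothesis of Theorem \ref{main} is replaced by $\Ric\geq(n-1)k$ with $k<0$, then the conclusion holds with $L=\max\{l,1\}e^{c\tilde G}$.
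\end{Cor}

The passage from this to geodesics is the classical one; see \cite{schwarz, NR} and \cite[Section 1]{BCRS}. Our hypotheses make $M$ simply connected, because loops of length at most $2d$ generate $\pi_1(M)$. Hence there is a class $u\in H^l(\Omega_{p,q}M;\mathbb Q)$ with $0<l\leq2n-2$ all of whose powers are nonzero. The power $u^j$ is detected by a map from a finite complex of dimension $jl$, so by Corollary \ref{cor:k} it is nonzero on the paths of length at most $jle^{c\tilde G}$. By Lusternik--Schnirelmann theory, the critical levels of $u,\dots,u^m$ are lengths of geodesics, and if two of them agree then there are infinitely many geodesics of that length.

\begin{Cor}
Under the hypotheses of Corollary \ref{cor:k}, for each $m\geq1$ any two points of $M$ are joined by $m$ geodesics of length at most $(2n-2)me^{c\tilde G}$.
\end{Cor}

\begin{org}
Section \ref{2} fixes notation, collects two standard facts, and describes the three steps of the proof together with their sources. These steps occupy Sections \ref{3}, \ref{4} and \ref{5}. They are assembled in Section \ref{6}.
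\end{org}

\section{Preliminaries and Main Ideas}\label{2}

Throughout, $M$ is closed and connected, $d$ is its diameter, and $\rho\leq d$ is its injectivity radius. No estimate will depend on $\rho$. If $\dist(x,y)<\rho$, then $[x,y]$ is the minimizing geodesic from $x$ to $y$; it varies continuously with $x$ and $y$.

We write $\ell(\alpha)$ for the length of a path and $\bar\alpha$ for its reverse. The restriction $\alpha|_{[a,b]}$ is rescaled linearly to $[0,1]$, and is a constant path if $a=b$. In a concatenation $\alpha_1*\dots*\alpha_k$ each factor is given time $1/k$. These operations are continuous. A nondecreasing piecewise linear change of parameter can be undone by linear interpolation without changing length, so we ignore brackets and constant factors when constructing homotopies.

\begin{Def}
Two paths from $x$ to $y$ are \emph{$L$-homotopic}, written $\alpha\sim_L\beta$, if they lie in the same path component of $\Omega^L_{x,y}M$. A loop is \emph{$L$-contractible} if it is $L$-homotopic to the constant loop at its base point.
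\end{Def}

We will use two evident rules. Attaching fixed paths of total length $a$ to the ends of an $L$-homotopy gives an $(L+a)$-homotopy. A subpath $\eta*\bar\eta$ can be removed, by retracting it along itself, without increasing length.

The first standard fact comes from the approximation of paths by geodesic polygons \cite[\S16]{milnor}.

\begin{Lem}\label{shortest}
Let $C$ be a nonempty union of path components of $\Omega^L_{x,y}M$. Then the infimum of length on $C$ is attained by a geodesic with no point conjugate to $x$ in its interior.
\end{Lem}

\begin{proof}
Let $\lambda$ be the infimum and fix an integer $k>L/\rho$. Cut a path in $C$ into $k$ arcs of length at most $L/k$. Replacing longer and longer initial parts of each arc by minimizing geodesics deforms the path to a polygon without increasing its length. So $C$ contains a sequence of polygons with $k$ sides, each of length at most $L/k<\rho$, whose lengths tend to $\lambda$. If $\lambda=L$, all of them have length $\lambda$. If $\lambda<L$, pass to a subsequence whose vertices converge. The limit polygon has length $\lambda$, and a small motion of the vertices joins it to a late term of the sequence within $\Omega^L_{x,y}M$.

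In either case $C$ contains a polygon of length $\lambda$, which we parametrize with constant speed. If it had a corner or an interior conjugate point, the first or second variation formula \cite[\S\S12--15]{milnor} would deform it through strictly shorter paths. These would lie in $C$, which is impossible.
\end{proof}

The second fact is Bishop's inequality. It is important for us that it holds up to the first conjugate point, and not merely up to the cut point.

\begin{Thm}[{\cite[\S11.10]{BC}}]\label{bishop}
Suppose that $\Ric\geq-(n-1)$, and let $0\neq w\in T_pM$. If $\exp_p(tw)$ is not conjugate to $p$ along this geodesic for any $0<t<1$, then
$$|\det(d\exp_p)_w|\leq\Big(\frac{\sinh|w|}{|w|}\Big)^{n-1}.$$
\end{Thm}

As in \cite{BCRS}, the plan is to turn free contractions into based ones, and then to use the based contractions to shorten families of paths.

In the first step we count short loops at $p$ up to homotopy through short loops. By Lemma \ref{shortest} it is enough to count geodesics without conjugate points, and Theorem \ref{bishop} does this on average over the endpoint. Counting geodesics by integrating the Jacobian of $\exp_p$ goes back to M. Berger and R. Bott \cite{BB}. The use of volume comparison in $T_pM$ to count short homotopy classes is in the spirit of J. Cheeger, M. Gromov and M. Taylor \cite{CGT}.

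In the second step we replace a free contraction by a chain of loops at $p$, each conjugate to the next by a short loop. A conjugation adds at most $6d$ to the length needed for a based contraction, and the count limits how often this cost can be incurred. A pigeonhole argument also appears in \cite{BCRS}, following \cite{rotman}, where it is applied to a net in the free loop space. Applying it to homotopy classes instead removes the net, the contractibility theorem of K. Grove and P. Petersen \cite{GP}, and all estimates on the width of homotopies.

In the third step we shorten an $l$-parameter family of paths. Up to constants, the result of this step is known from \cite{NR, BCRS}, and a linear bound with an unspecified constant goes back to Gromov \cite{gromov}. Lemma \ref{follow} is a variant of \cite[Lemma 5.2]{BCRS} and of \cite[Lemma 3.4]{BCGRS}; the latter already avoids analyticity by allowing loops slightly longer than $2d$. In place of the induction over skeleta in \cite{BCRS}, we write down the whole homotopy in one formula. It is modelled on W. Hurewicz's proof that a local fibration is a fibration \cite{hurewicz}.

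\section{Counting homotopy classes of short loops}\label{3}

This is the only section in which curvature and volume are used.

\begin{Lem}\label{count}
Suppose that $\Ric\geq-(n-1)$ and $\vol(M)\geq v$. Then the loops at $p$ of length at most $L$ fall into at most $V(L+d)/v$ classes under $(L+2d)$-homotopy.
\end{Lem}

\begin{proof}
Put $R=L+d$. Let $E\subset T_pM$ be the closed set of vectors $w$ with $|w|\leq R$ for which the geodesic $\exp_p(tw)$ has no conjugate point with $0<t<1$. By the area formula and Theorem \ref{bishop},
$$\int_M\#\big(E\cap\exp_p^{-1}(z)\big)\,dz=\int_E|\det(d\exp_p)_w|\,dw\leq V(R).$$
Hence some $z\in M$ has at most $V(R)/v$ preimages in $E$. By Lemma \ref{shortest}, every path component of $\Omega^R_{p,z}M$ contains a geodesic whose initial vector is one of these preimages. So there are at most $V(R)/v$ components.

Let $\sigma$ be a minimizing geodesic from $p$ to $z$, and assign to a loop $\beta$ of length at most $L$ the component of $\beta*\sigma$. If $\beta$ and $\beta'$ are assigned the same component, then
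$$\beta\sim_{L+2d}\beta*\sigma*\bar\sigma\sim_{L+2d}\beta'*\sigma*\bar\sigma\sim_{L+2d}\beta'.\qedhere$$
\end{proof}

\section{Bounding the length of a based contraction}\label{4}

We now use the count to keep the base point fixed during a contraction.

\begin{Prop}\label{based}
Under the hypotheses of Theorem \ref{main}, every loop $\gamma$ at $p$ of length at most $2d$ is $(c+6N-2)d$-contractible.
\end{Prop}

\begin{proof}
Let $\gamma_\tau$, $\tau\in[0,1]$, be a free homotopy from $\gamma$ to a point through curves of length at most $cd$, and put $y_\tau=\gamma_\tau(0)$. Choose $0=\tau_0<\dots<\tau_m=1$ so that $\dist(y_{\tau_i},y_\tau)<\rho$ for $\tau\in[\tau_i,\tau_{i+1}]$. Let $\sigma_i$ be a minimizing geodesic from $p$ to $y_{\tau_i}$, and set
$$\beta_i=\sigma_i*\gamma_{\tau_i}*\bar\sigma_i.$$
These are loops at $p$ of length at most $(c+2)d$, and $\beta_0$ is $\gamma$ up to parametrization.

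For $\tau\in[\tau_i,\tau_{i+1}]$ the path $\eta_\tau=\sigma_i*[y_{\tau_i},y_\tau]$ has length at most $2d$. Move $\beta_i$ through the loops $\eta_\tau*\gamma_\tau*\bar\eta_\tau$, and then insert $\bar\sigma_{i+1}*\sigma_{i+1}$ on both sides of $\gamma_{\tau_{i+1}}$. This shows that
\begin{equation}\label{conj}
\beta_i\sim_{(c+8)d}a_i*\beta_{i+1}*\bar a_i,
\end{equation}
where $a_i=\eta_{\tau_{i+1}}*\bar\sigma_{i+1}$ is a loop at $p$ of length at most $3d$.

Put $L_k=(c+4+6k)d$, and let $h_i$ be the least integer $k\geq0$ for which $\beta_i$ is $L_k$-contractible. Since $\gamma_1$ is a point, $h_m=0$. If $\beta_{i+1}$ is $L_k$-contractible, then \eqref{conj} gives $\beta_i\sim_{L_{k+1}}a_i*\bar a_i$, so $\beta_i$ is $L_{k+1}$-contractible. Thus all the $h_i$ are finite, and $h_i\leq h_{i+1}+1$. It follows that the sequence $h_m,\dots,h_0$ takes each of the values $0,1,\dots,h_0$.

On the other hand, $\beta_i\sim_{L_0}\beta_j$ implies $h_i=h_j$. By Lemma \ref{count} with $L=(c+2)d$, the sequence therefore takes at most $N$ values. Hence $h_0\leq N-1$, and $L_{h_0}\leq(c+6N-2)d$.
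\end{proof}

\section{Constructing families of short paths}\label{5}

In this section we fix $p,q\in M$ and $S>2d$, and assume only the following.
\begin{equation}\label{hyp}
\text{Every loop at $p$ of length at most $2d$ is $S$-contractible.}
\end{equation}
We first show that a single path, however long, can be followed by the endpoints of short paths.

\begin{Lem}\label{follow}
Assume \eqref{hyp}, and let $\gamma\in\Omega_{p,q}M$. There is a continuous family $\alpha_t$, $t\in[0,1]$, of paths starting at $p$, such that $\alpha_0$ is constant, $\alpha_1$ is a minimizing geodesic to $q$, and for all $t$,
$$\ell(\alpha_t)\leq S+d,\qquad\dist(\alpha_t(1),\gamma(t))<\rho/2.$$
\end{Lem}

\begin{proof}
The loops in $\Omega^S_{p,p}M$ that are not $S$-contractible form a union of path components. If there are any, then by Lemma \ref{shortest} there is a shortest one, and its length exceeds $2d$. So there is $\epsilon\in(0,\rho/2)$ such that every loop at $p$ of length at most $2d+\epsilon$ is $S$-contractible.

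Cut $\gamma$ into arcs $\gamma_i=\gamma|_{[t_i,t_{i+1}]}$ of length at most $\epsilon$, and let $\sigma_i$ be a minimizing geodesic from $p$ to $\gamma(t_i)$. The loop $\sigma_i*\gamma_i*\bar\sigma_{i+1}$ is $S$-contractible, so
$$\sigma_i*\gamma_i\sim_{S+d}\sigma_i*\gamma_i*\bar\sigma_{i+1}*\sigma_{i+1}\sim_{S+d}\sigma_{i+1}.$$
As $t$ runs from $t_i$ to $t_{i+1}$, let $\alpha_t$ first grow from $\sigma_i$ to $\sigma_i*\gamma_i$ and then follow this homotopy to $\sigma_{i+1}$. During this time both $\alpha_t(1)$ and $\gamma(t)$ lie on $\gamma_i$.
\end{proof}

The family $\alpha_t$ serves equally well for all paths near $\gamma$. It lets us replace any arc of such a path by a trip back to $p$ and out again. A partition of unity will divide each path into at most $l+1$ arcs to be replaced in this way.

\begin{Prop}\label{families}
Assume \eqref{hyp}, and let $X$ be a finite simplicial complex of dimension $l$. Then every continuous map $f:X\to\Omega_{p,q}M$ is homotopic to a map into $\Omega^L_{p,q}M$, where $L=2l(S+2d)+\dist(p,q)$.
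\end{Prop}

\begin{proof}
Write $f_x$ for $f(x)$. Cover $X$ by open sets $U_1,\dots,U_J$ so that no point lies in more than $l+1$ of them and each $f(U_j)$ has diameter less than $\rho/2$. The open stars of the vertices of a fine subdivision will do. Apply Lemma \ref{follow} to one path of $f(U_j)$, obtaining a family $\alpha^j_t$. For $x\in U_j$ and $t\in[0,1]$, put
$$s_j(x,t)=\alpha^j_t*[\alpha^j_t(1),f_x(t)].$$
This is a path from $p$ to $f_x(t)$ of length at most $S+2d$, depending continuously on $(x,t)$. It is constant for $t=0$ and has length $\dist(p,q)$ for $t=1$.

Choose a partition of unity $\phi_1,\dots,\phi_J$ with $\supp\phi_j\subset U_j$. Choose also continuous functions $\chi_j:X\to[0,1]$ equal to $0$ on $\supp\phi_j$ and to $1$ on a neighborhood of $X\setminus U_j$. Define
$$b_j(x,t)=\begin{cases}s_j(x,t)|_{[\chi_j(x),1]}&\text{if }x\in U_j,\\ \text{the constant path at }f_x(t)&\text{if }x\notin U_j.\end{cases}$$
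Then $b_j$ is continuous on all of $X\times[0,1]$. The path $b_j(x,t)$ ends at $f_x(t)$, and it starts at $p$ whenever $\phi_j(x)>0$.

Let $t_0=0$ and $t_j=\phi_1(x)+\dots+\phi_j(x)$, so that $t_J=1$. For $u\in[0,1]$, set
$$e_j(x,u)=\overline{b_j(x,ut_{j-1})}*b_j(x,ut_j).$$
This concatenation is always defined: if $\phi_j(x)>0$ the two paths $b_j$ both start at $p$, and if $\phi_j(x)=0$ they are equal. It runs from $f_x(ut_{j-1})$ to $f_x(ut_j)$. Therefore
$$F_u(x)=e_1(x,u)*\dots*e_J(x,u)*f_x|_{[u,1]}$$
is a homotopy of maps $X\to\Omega_{p,q}M$. At $u=0$ all the $e_j$ are constant, so $F_0$ is $f$ up to a fixed change of parameter.

It remains to bound the length of $F_1(x)$. Only the indices $j$ with $x\in U_j$ contribute to it, so we must add the lengths of at most $2l+2$ paths $b_j$. For the first such index $t_{j-1}=0$, and $b_j(x,0)$ is constant. For the last one $t_j=1$, and $b_j(x,1)$ has length at most $\dist(p,q)$. Each of the others, of which there are at most $2l$, has length at most $S+2d$.
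\end{proof}

\section{The Proof of the Main Theorem}\label{6}

\begin{proof}[Proof of Theorem \ref{main}]
There are closed curves of length exactly $2d$, so $c\geq2$. Lemma \ref{count} shows that $N\geq1$. Thus $S=(c+6N-2)d$ exceeds $2d$, and \eqref{hyp} holds by Proposition \ref{based}. Proposition \ref{families} now gives the required map $g$, with
$$L=2l(c+6N)d+\dist(p,q).$$

To estimate this number, note that the unit sphere in $\mathbb R^n$ has area at most $n2^n$, since the unit ball lies in a cube of side $2$. As $\sinh t\leq e^t/2$, we get
$$V(r)\leq n2^n\int_0^r\sinh^{n-1}t\,dt\leq\frac{2n}{n-1}e^{(n-1)r}\leq4e^{nr}.$$
Since $c+3\leq3c$, it follows that $N\leq4e^{3cnD}/v$. Using $c\geq2$ and $x\leq e^x$,
$$\frac{L}{\max\{l,1\}}\leq(2c+1+12N)D\leq cD\Big(3+\frac{24}{v}\Big)e^{3cnD}\leq e^{cG(n,v,D)}.\qedhere$$
\end{proof}

\begin{remark}\label{rem:l}
No bound independent of $l$ can hold, even for spheres. For fixed $L$, approximation by polygons shows that the inclusion $\Omega^L_{p,q}M\to\Omega_{p,q}M$ is zero on homology in all large degrees. But if $M$ is rationally hyperbolic, for instance $M=(S^2\times S^2)\#(S^2\times S^2)$, then $H_l(\Omega_{p,q}M;\mathbb Q)$ contains nonzero spherical classes for arbitrarily large $l$; see \cite[\S\S21, 33]{FHT}.
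\end{remark}

\end{document}
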